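\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand\ip[1]{\left\langle#1\right\rangle}
\newcommand\norm[1]{\left\lVert#1\right\rVert}
\newcommand\abs[1]{\left\lvert#1\right\rvert}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title[Unconditional convergence of stationary Kaczmarz series]
{Unconditional convergence of stationary Kaczmarz series: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
For a singular probability measure $\mu$ on $[0,1)$, the Kaczmarz algorithm expands every function in $L^2(\mu)$ in a norm convergent Fourier series. Berner, Herr, and Jorgensen recently used model space theory to prove that all of these series converge unconditionally exactly when $\mu$ has finite support. We give a short, elementary proof of their theorem. If the support is infinite, we choose a unit vector orthogonal to finitely many exponentials and average over translations. Unconditional convergence then forces $\mu$ to be absolutely continuous.
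\end{abstract}

\maketitle

\section{Introduction}

Suppose that every vector in a Hilbert space is reconstructed as the sum of a series, and ask whether the order of the terms matters. For expansions in dual frames it does not. The algorithm of Kaczmarz \cite{Kac37}, however, computes each term from the error left by the preceding ones, so its expansions come with a preferred order.

Kwapie\'n and Mycielski \cite{KM01} called a sequence of unit vectors effective if the algorithm recovers every vector, and they determined which stationary sequences are effective. Herr and Weber \cite{HW17} deduced that if $\mu$ is a singular Borel probability measure on $[0,1)$, then every $f\in L^2(\mu)$ has an expansion
\begin{equation}\label{series}
f=\sum_{n=0}^{\infty}\ip{f,g_n}e^{2\pi inx},
\end{equation}
where $\{g_n\}$ is the auxiliary sequence of the algorithm. They also showed that the exponentials in \eqref{series} never form a Bessel sequence in $L^2(\mu)$.

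Berner, Herr, and Jorgensen \cite[Theorem 4.13]{BHJ26} then proved that \eqref{series} converges unconditionally for every $f$ if and only if $\mu$ is a finite sum of point masses. Their proof, the only earlier one known to us, transfers the problem by Clark's theory \cite{Cla72} to the model space of an inner function $b$. It estimates the Taylor coefficients of reproducing kernels at points where $\abs{b}$ is small, and compares these estimates with the concentration of $\mu$ on short arcs. Such points are found by factoring $b$, with separate arguments for an infinite Blaschke product and for a singular inner factor.

Our aim is to prove the same theorem directly in $L^2(\mu)$. Like \cite{BHJ26}, we start from the known expansion \eqref{series}. Beyond it, we need only the uniform boundedness principle and the density of the trigonometric polynomials. No inner functions, reproducing kernels, or estimates on arcs occur. The idea is that if $f$ is orthogonal to $e^{-2\pi ix},\dots,e^{-2\pi iNx}$, then multiplying $f$ by $e^{2\pi ijx}$ with $0\leq j\leq N$ merely delays the algorithm by $j$ steps. In infinite dimensions there is such a unit vector for every $N$. Testing unconditional convergence on its polynomial multiples yields a Bessel bound for the exponentials, which is impossible for a singular measure.

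The ingredients have precedents. The operator $S$ used below is the adjoint of the operator $T_\mu$ of \cite{BHJ26}, which generates $\{g_n\}$ as an orbit (see Berner and Weber \cite{BW24}), and it corresponds to the backward shift in Clark's theory. Using characters as multipliers in an unconditionally convergent series and then integrating over translations is a classical device. Lev and Tselishchev \cite[Lemma 5.1]{LT26} recently applied it to unconditional Schauder frames of exponentials. Our contribution is the choice of test vectors, which makes this device sufficient for the whole theorem.

In Section 2, we set up the algorithm and prove two standard lemmas. In Section 3, we treat the finite-dimensional case, carry out the averaging argument, and deduce the main theorem.

\subsection{Note on AI Use}

The proof and the text of this note were produced by Claude, an AI model.

\section{Preliminaries}

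Throughout, $\mu$ is a singular Borel probability measure on $[0,1)$, which we identify with the torus, and $e_n(x)=e^{2\pi inx}$ for $n\in\mathbb{Z}$. Norms and inner products of functions are those of $L^2(\mu)$, and the inner product is linear in its first variable.

\subsection{The Kaczmarz algorithm}

\begin{defn}
The \textbf{auxiliary sequence} of $\{e_n\}_{n=0}^\infty$ is given by
\[
g_0=e_0,\qquad g_n=e_n-\sum_{k=0}^{n-1}\ip{e_n,e_k}g_k\quad(n\geq1).
\]
For $f\in L^2(\mu)$ we write $c_n(f)=\ip{f,g_n}$, and we call $\sum_{n\geq0}c_n(f)e_n$ the \textbf{Kaczmarz series} of $f$.
\end{defn}

In terms of the coefficients, the recursion reads
\begin{equation}\label{recursion}
c_n(f)=\ip{r_n,e_n},\qquad\text{where }\ r_n:=f-\sum_{k=0}^{n-1}c_k(f)e_k.
\end{equation}
We quote the convergence of the series in its natural order from \cite{KM01}, in the form given in \cite[Theorem 1]{HW17}.

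\begin{thm*}[Kwapie\'n and Mycielski; Herr and Weber]
If $\mu$ is a singular Borel probability measure on $[0,1)$, then the Kaczmarz series of every $f\in L^2(\mu)$ converges to $f$ in norm.
\end{thm*}

\begin{lem}[Standard]\label{S_lemma}
Define $S:L^2(\mu)\to L^2(\mu)$ by $Sf=e_{-1}\cdot(f-\ip{f,1})$. Then $\norm{S}\leq1$, and for every $f\in L^2(\mu)$,
\[
c_n(f)=\ip{S^nf,1},\qquad \norm{S^nf}\to0,\qquad \sum_{n=0}^\infty\abs{c_n(f)}^2=\norm{f}^2.
\]
\end{lem}

\begin{proof}
We claim that $r_n=e_nS^nf$. This is clear for $n=0$. If it holds for $n$, then \eqref{recursion} gives $c_n(f)=\ip{S^nf,1}$, and so
\[
r_{n+1}=e_n\cdot\bigl(S^nf-\ip{S^nf,1}\bigr)=e_{n+1}S^{n+1}f.
\]
This proves the claim and the formula for $c_n(f)$. By the theorem above, $\norm{S^nf}=\norm{r_n}\to0$. Finally, $\norm{h}^2-\norm{Sh}^2=\abs{\ip{h,1}}^2$ for every $h$ by the Pythagorean theorem. Hence $\norm{S}\leq1$, and summing over $h=S^nf$, $n\geq0$, gives the last identity.
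\end{proof}

\subsection{Unconditional convergence}

A series \textbf{converges unconditionally} if all of its rearrangements converge.

\begin{lem}[Standard; cf.\ {\cite[Lemma 2.2]{LT26}}]\label{K_lemma}
Suppose that every Kaczmarz series in $L^2(\mu)$ converges unconditionally. Then for each $f\in L^2(\mu)$ the series
\[
R_tf:=\sum_{n=0}^\infty e^{2\pi int}c_n(f)e_n
\]
converges in $L^2(\mu)$ uniformly in $t\in[0,1]$, and $K:=\sup_t\norm{R_t}$ is finite.
\end{lem}

\begin{proof}
Fix $f$ and $\epsilon>0$. By the Cauchy criterion for unconditional convergence, there is an $M$ such that $\norm{\sum_{n\in F}c_n(f)e_n}\leq\epsilon$ for all finite sets $F\subseteq\{M,M+1,\dots\}$. By convexity, this bound persists if the terms are multiplied by scalars in $[0,1]$. It therefore holds with $4\epsilon$ for complex scalars of modulus at most $1$. So the series for $R_tf$ converges uniformly in $t$, and its partial sums are bounded independently of $t$ and of their length. Now apply the uniform boundedness principle to the partial sum operators.
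\end{proof}

\section{Unconditional Convergence in $L^2(\mu)$}

The dividing line is the dimension of $L^2(\mu)$. It is finite if $\mu$ is a finite sum of point masses. Otherwise the support of $\mu$ is infinite, so there are arbitrarily many disjoint arcs of positive measure, and the dimension is infinite.

\subsection{The Finite-Dimensional Case}

Here the powers of $S$ decay geometrically, as was also observed for a different purpose in \cite[Lemma 5.7]{BHJ26}.

\begin{prop}\label{finite}
If $L^2(\mu)$ is finite-dimensional, then every Kaczmarz series converges absolutely.
\end{prop}

\begin{proof}
By Lemma \ref{S_lemma}, $S^n\to0$ pointwise, hence in operator norm because the dimension is finite. Choose $m\geq1$ with $\norm{S^m}\leq\frac12$. Then
\[
\norm{c_n(f)e_n}=\abs{\ip{S^nf,1}}\leq2^{-\lfloor n/m\rfloor}\norm{f},
\]
which is summable in $n$.
\end{proof}

\subsection{The Averaging Test}

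\begin{prop}\label{test}
Suppose that every Kaczmarz series in $L^2(\mu)$ converges unconditionally, and let $K$ be as in Lemma \ref{K_lemma}. If $N<\dim L^2(\mu)$, then every polynomial $p=\sum_{j=0}^Na_je_j$ satisfies
\begin{equation}\label{domination}
\int\abs{p}^2\,d\mu\leq K^2\int_0^1\abs{p(x)}^2\,dx.
\end{equation}
\end{prop}

\begin{proof}
Since $N<\dim L^2(\mu)$, there is a unit vector $f$ orthogonal to $e_{-1},\dots,e_{-N}$. For $1\leq j\leq N$ we have $\ip{e_jf,1}=\ip{f,e_{-j}}=0$, and hence $S(e_jf)=e_{j-1}f$. By Lemma \ref{S_lemma}, it follows that for $0\leq j\leq N$,
\[
c_n(e_jf)=\begin{cases}0,&n<j,\\ c_{n-j}(f),&n\geq j.\end{cases}
\]
Therefore $R_t(e_jf)=e^{2\pi ijt}e_jR_tf$. Multiplying by $a_je^{-2\pi ijt}$ and summing over $j$, we obtain $R_t(p_tf)=pR_tf$, where $p_t(x):=p(x-t)$. Thus
\begin{equation}\label{key}
\norm{pR_tf}^2\leq K^2\norm{p_tf}^2\qquad(0\leq t\leq1).
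\end{equation}

Now integrate \eqref{key} in $t$. On the left, $pR_tf=\sum_ne^{2\pi int}c_n(f)\,pe_n$ with convergence uniform in $t$. The functions $e^{2\pi int}$ are orthonormal with respect to $dt$, so Lemma \ref{S_lemma} gives
\[
\int_0^1\norm{pR_tf}^2\,dt=\sum_{n=0}^\infty\abs{c_n(f)}^2\norm{pe_n}^2=\int\abs{p}^2\,d\mu.
\]
On the right, Tonelli's theorem gives
\[
\int_0^1\norm{p_tf}^2\,dt=\int\abs{f(x)}^2\int_0^1\abs{p(x-t)}^2\,dt\,d\mu(x)=\int_0^1\abs{p(x)}^2\,dx.
\]
This proves \eqref{domination}.
\end{proof}

\subsection{The Main Result}

\begin{thm}[Main Theorem; Berner, Herr, and Jorgensen]\label{main}
For a singular Borel probability measure $\mu$ on $[0,1)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\sum_{n\geq0}\ip{f,g_n}e^{2\pi inx}$ converges unconditionally in $L^2(\mu)$ for every $f\in L^2(\mu)$;
\item[(ii)] $\mu$ is a finite sum of point masses.
\end{enumerate}
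\end{thm}

\begin{proof}
By Proposition \ref{finite}, (ii) implies (i), even with absolute convergence.

Suppose that (i) holds and (ii) fails. Then $L^2(\mu)$ is infinite-dimensional, so Proposition \ref{test} applies for every $N$. Multiplying $p$ by $e_{-k}$ does not change $\abs{p}$, so \eqref{domination} holds for all trigonometric polynomials. These are dense in $L^2(\mu+dx)$, and both sides of \eqref{domination} are continuous on that space. We may therefore take $p$ to be the indicator function of a Lebesgue null Borel set that carries $\mu$. Then \eqref{domination} reads $1\leq0$, a contradiction.
\end{proof}

\begin{rem}
Proposition \ref{test} also gives information in finite dimensions. Suppose that $\mu$ consists of $d$ atoms, one of which has mass $w$ and lies at $x_0$. Taking $p(x)=\sum_{j=0}^{d-1}e_j(x-x_0)$ in \eqref{domination} yields $wd^2\leq K^2d$, that is, $K\geq\sqrt{wd}$. Equality holds for the uniform measure on $\{0,\frac1d,\dots,\frac{d-1}{d}\}$, where $e_0,\dots,e_{d-1}$ is an orthonormal basis and $K=1$.
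\end{rem}

\begin{thebibliography}{9}

\bibitem{BHJ26}
C.~Berner, J.~E.~Herr, and P.~E.~T.~Jorgensen,
\emph{Frame properties of effective stationary sequences},
arXiv:2611.03358 (2026).

\bibitem{BW24}
C.~Berner and E.~S.~Weber,
\emph{Operator orbit frames and frame-like Fourier expansions},
arXiv:2409.10706 (2024).

\bibitem{Cla72}
D.~N.~Clark,
\emph{One dimensional perturbations of restricted shifts},
J. Analyse Math. \textbf{25} (1972), 169--191.

\bibitem{HW17}
J.~E.~Herr and E.~S.~Weber,
\emph{Fourier series for singular measures},
Axioms \textbf{6} (2017), no.~2, Article 7; arXiv:1503.04856.

\bibitem{Kac37}
S.~Kaczmarz,
\emph{Angen\"aherte Aufl\"osung von Systemen linearer Gleichungen},
Bull. Int. Acad. Polon. Sci. Lett. A \textbf{35} (1937), 355--357.

\bibitem{KM01}
S.~Kwapie\'n and J.~Mycielski,
\emph{On the Kaczmarz algorithm of approximation in infinite-dimensional spaces},
Studia Math. \textbf{148} (2001), 75--86; erratum, Studia Math. \textbf{176} (2006), 93.

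\bibitem{LT26}
N.~Lev and A.~Tselishchev,
\emph{There are no unconditional Schauder frames of exponentials in $L^p$ spaces, $p\neq2$},
arXiv:2610.14842 (2026).

\end{thebibliography}

\end{document}
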